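# Cuspidal types for quaternionic classical groups: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Skodlerack's classification of the irreducible cuspidal representations of quaternionic forms of $p$-adic classical groups, $p$ odd, over any algebraically closed field of characteristic different from $p$. The proof follows a semisimple character along straight lines in the building of its centralizer. It uses no covers, no Hecke algebras and no special choice of $\beta$-extension.

## 1. The theorem

Let $F$ be a non-archimedean local field of odd residue characteristic $p$, and $D$ the quaternion division algebra over $F$. Let $G$ be the isometry group of a non-degenerate $\epsilon$-hermitian space $(V,h)$ over $D$. Put $A=\operatorname{End}_D V$, and let $\mathfrak g\subset A$ be the space of skew elements. Representations are smooth, over an algebraically closed field $R$ of characteristic different from $p$.

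A *parameter* is an element $\beta\in\mathfrak g$ occurring in a self-dual semisimple stratum $[\Lambda,n,0,\beta]$. We allow $\beta=0$. Write $E=F[\beta]=\prod E_i$ and $V=\bigoplus V^i$, and let $B$ and $G_\beta$ be the centralizers of $\beta$ in $A$ and $G$.

The enlarged building $\mathcal B$ of $G_\beta$ is the set of self-dual $\mathfrak o_E$-$\mathfrak o_D$-lattice functions in $V$ [Sk13, 7.2]. A *point* will always mean one with rational jumps, so that it comes from a lattice sequence $\Lambda$. A *vertex* is a point which is itself a facet. Thus $x$ is a vertex exactly when $G_\beta$ has compact centre and the parahoric subgroup at $x$ is maximal.

Let $P_x$ be the stabilizer of $x$ in $G_\beta$, and $P_x^+$ its pro-$p$ radical. We abbreviate the usual groups as
$$H_x=H^1(\beta,\Lambda)\ \subset\ J_x=J^1(\beta,\Lambda)\ \subset\ K_x=J(\beta,\Lambda)=P_xJ_x .$$
The quotient $K_x/J_x=P_x/P_x^+$ contains the finite connected reductive group $\mathsf G_x$ of the parahoric, as a normal subgroup of $2$-power index.

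Let $\theta$ be a self-dual semisimple character of $H_x$; from now on we omit "self-dual". Let $\eta$ be the unique irreducible representation of $J_x$ containing $\theta$. At a vertex, a *$\beta$-extension* is an extension $\kappa$ of $\eta$ to $K_x$ whose restriction to a pro-$p$ Sylow subgroup is intertwined by all of $G_\beta$. A *cuspidal type over $\theta$* is a pair $(K_x,\kappa\otimes\rho)$, where $x$ is a vertex, $\kappa$ is a $\beta$-extension, and $\rho$ is an irreducible representation of $K_x/J_x$ with cuspidal restriction to $\mathsf G_x$.

**Theorem** (Skodlerack [Sk19, Theorem 1.1]).

1. Every irreducible cuspidal representation of $G$ is compactly induced from a cuspidal type.
2. If $(K,\lambda)$ is a cuspidal type, then $\operatorname{ind}_K^G\lambda$ is irreducible and cuspidal.
3. Two cuspidal types intertwine in $G$ if and only if they are conjugate in $G$, up to equivalence.

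### Previous proofs

The model is Bushnell and Kutzko's theorem for $\mathrm{GL}_N$ [BK]. For non-quaternionic classical groups, construction and exhaustion are due to Stevens [St05, St08], with a correction in [MiSt]. The modular case is due to Kurinczuk and Stevens [KS], and conjugacy to Kurinczuk, Skodlerack and Stevens [KSS].

The only proof I know in the quaternionic case is that of [Sk19], which adapts these papers. The recent works [HKSS, SY] quote it. It finds a semisimple character by using optimal points and auxiliary Heisenberg representations. It then transports $\beta$-extensions along paths and normalizes their determinants. Finally, it excludes non-cuspidal data by three constructions of covers, relying on the intertwining and Hecke algebra computations of [St08, §§6–7].

### What is new

The theorem is not new; the contribution is the proof.

- Semisimple characters are found by compactness, a local conjugation lemma and a Jordan–Hölder flag (§4).
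- One wall-crossing argument replaces all the covers. It gives compactness of the centre, maximality of the parahoric and cuspidality of $\rho$ together (§6).
- One eigenspace computation gives both irreducibility and conjugacy (§7). No dimension formula for intertwining spaces is needed.

All coefficient characteristics are treated at once. No result of [Sk19] and no exhaustion theorem for another group is used. Besides standard facts, we use a theorem of Howlett and Lehrer on finite groups, and the earlier theory of semisimple strata and characters on which [Sk19] also rests. These inputs are stated in §2.

Several ideas have precedents. Wall-crossing to control Jacquet modules appears in Moy–Prasad [MP], Dat [Da] and Kim–Yu [KY]. Small moves in the building drive the exhaustion arguments of Stevens [St05, §5] and Fintzen [Fi]. Refining a lattice sequence by a flag comes from [St02]. The convexity used in §7 is of the kind studied by Meyer and Solleveld [MeSo].

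## 2. Notation and quoted results

Normalize valuations by $\nu(F^\times)=\mathbb Z$. A point $x$ gives filtrations $\mathfrak a_{x,r}$, $\mathfrak b_{x,r}$, $G_{x,r}$ and $P_{x,r}$ of $A$, $B$, $G$ and $G_\beta$. Levels $r$ are rational. Put $H_x^r=H_x\cap G_{x,r}$ and $H_x^{r+}=H_x\cap G_{x,r+}$.

Fix additive characters of level one of $F$ and of the $E_i$, invariant under the involution. Composing with reduced traces gives characters $\psi_A$ of $A$ and $\psi_B$ of $B$. For $r>0$, the characters of $G_{x,r}/G_{x,r+}$ and of $P_{x,r}/P_{x,r+}$ are respectively
$$\psi_c(g)=\psi_A(c(g-1)),\quad c\in\mathfrak g\cap\mathfrak a_{x,-r},$$
$$\psi^B_b(g)=\psi_B(b(g-1)),\quad b\in\mathfrak g\cap\mathfrak b_{x,-r}.$$

For a character $\theta$ of a pro-$p$ subgroup, $\pi^\theta$ denotes the $\theta$-eigenspace of a representation $\pi$.

**Lines.** An apartment of $\mathcal B$ is given by a self-dual decomposition $V=\bigoplus V_j$ into $E\otimes D$-modules. Its points are split by this decomposition, and differ by translations of the lattice functions $x\cap V_j$.

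Let $\mu:F^\times\to G_\beta$ be a non-trivial cocharacter acting on $V_j$ by $z^{a_j}$. It defines the *line*
$$x_t(s)=\bigoplus_j x(s-a_jt)\cap V_j,\qquad t\in\mathbb Q,$$
and opposite proper parabolic subgroups $MU^+$, $MU^-$ of $G$, where $U^+$ has positive weights. Any two distinct points lie on a line.

"Near $x$" means in a sufficiently small $P_x$-stable neighbourhood of $x$. Finitely many apartments through $x$ cover such a neighbourhood. For $y$ near $x$, Bruhat–Tits theory says that
$$N_y=P_y^+/P_x^+$$
is the unipotent radical of a parabolic subgroup of $\mathsf G_x$. Every such radical occurs, and $N_y=1$ exactly when $y$ lies in the facet of $x$. The points $x_\varepsilon$ and $x_{-\varepsilon}$ give opposite parabolic subgroups.

**(HL)** [HL, Theorem 2.4]. If $N$ and $N'$ are the unipotent radicals of opposite parabolic subgroups of $\mathsf G_x$, then averaging over $N$ is injective on $W^{N'}$, for every $R$-representation $W$ of $\mathsf G_x$.

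**Semisimple characters.** Let $L/F$ be unramified quadratic, and put $\mathbf A=A\otimes_FL$, a matrix algebra over $L$. Then $G=(\mathbf A^\times)^\Gamma$, where $\Gamma$ is the group of order four generated by the Galois and adjoint involutions. Bold letters denote objects attached to $\mathbf A^\times$. By definition, $H_x=\mathbf H_x^\Gamma$ and $J_x=\mathbf J_x^\Gamma$, and a semisimple character $\theta$ is the restriction of a $\Gamma$-invariant semisimple character $\boldsymbol\theta$ of $\mathbf H_x$ [I, §5; II, §6].

Let $k(\beta)=-k_0(\beta,\Lambda)/e(\Lambda|F)>0$ be the normalized critical exponent, with $k(0)=\infty$. It does not depend on the point. We use the following five facts.

**(S1) The groups.** For each apartment there are elements $\beta=\beta_0,\dots,\beta_m=0$ of $\mathbf A$ preserving every $V_j$, and rationals $0=r_0<\dots<r_m$, such that throughout the apartment
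$$\mathbf H_x=1+\sum_{l\ge0}\mathbf b^l_{x,(r_l/2)+},\qquad \mathbf J_x=1+\mathbf b^0_{x,0+}+\sum_{l\ge1}\mathbf b^l_{x,r_l/2}.$$
Here $\mathbf b^l_{x,s}$ is the filtration of the centralizer of $\beta_l$.

This is the definition in [St05, §3.2], with the defining sequence chosen block diagonal by [St05, 3.4] and the diagonalization theorem [I, 4.30]. Translating the $x\cap V_j$ changes neither valuations of block diagonal elements nor normalized critical exponents. So one sequence serves for the whole apartment.

**(S2) Transfer** [I, 5.15; II, §6]. The transfers of a semisimple character form a *family* $(\theta_x)$, indexed by the points of $\mathcal B$. The set of elements of $G$ intertwining $\theta_x$ with $\theta_y$ is $J_yG_\beta J_x$.

In particular, $\theta_x=\theta_y$ on $H_x\cap H_y$, the group $K_x$ normalizes $\theta_x$, and ${}^g\theta_x=\theta_{gx}$ for $g\in G_\beta$.

**(S3) Commutators in $\mathbf A^\times$.**

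(a) The group $\mathbf J_x/\mathbf H_x$ is abelian, and the pairing $\boldsymbol\theta([\,\cdot\,,\cdot\,])$ on it is non-degenerate [St05, 3.28].

(b) Let $0<r<k(\beta)$, and put $\mathbf Q=\{g\in\mathbf G_{x,0+}: g^{-1}\beta g-\beta\in\mathbf a_{x,-r}\}$. Every $g\in\mathbf Q$ normalizes $\mathbf H_x^r$, and $\boldsymbol\theta^g=\boldsymbol\theta\,\psi_{g^{-1}\beta g-\beta}$ there [BK, 3.3.9; St05, 3.21]. The homomorphism $g\mapsto\psi_{g^{-1}\beta g-\beta}$ maps $\mathbf Q$ onto the character group of $\mathbf G_{x,r}/\mathbf G_{x,r+}\mathbf P_{x,r}$. This last statement is the exact sequence for the tame corestriction [BK, 1.4.10; St05, 3.7, 3.17].

**(S4) Refinement.** Call $b\in\mathfrak g\cap\mathfrak b_{x,-r}$ *semisimple at $(x,r)$* if, for each $i$, the stratum in $\operatorname{End}_{E_i}V^i$ given by $b$ modulo level $(-r)+$ is equivalent to a semisimple stratum, possibly null.

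Suppose this holds and $0<r<k(\beta)$. Let $c\in\mathfrak g\cap\mathfrak a_{x,-r}$ preserve each $V^i$, with $\psi_c=\psi_b^B$ on $P_{x,r}$. Then there is a parameter $\beta'$ whose building contains $x$, such that $k(\beta')\ge r$ and $H_x^r(\beta')=H^r_x(\beta)$, and the character $\theta_x\psi_c$ of this group extends to a semisimple character for $\beta'$.

This is the derived stratum criterion for $\beta+c$ [St05, 3.5; I, 4.15, 4.54; II, 4.7], with the standard relation between the two sets of characters [St05, 3.14].

**(S5) Change of parameter.** If two semisimple characters intertwine in $G$, then after conjugating one of them in $G$ they belong to one family, possibly for a third parameter.

Indeed, by [II, 6.10] the parameters can be rechosen so that $T=\{t\in A^\times:t\beta t^{-1}=\beta'\}$ is non-empty and the characters are transfers. The intertwining set of their lifts to $A^\times$ is $\tilde J'T\tilde J$, where $\tilde J,\tilde J'$ are the $J^1$-groups in $A^\times$ [I, 5.15]. This set meets $G$, hence so does $T$, by [II, §3 and 4.8]. We use (S5) only for part 3.

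**Descent of (S3).** Since $p$ is odd, $H^1(\Gamma,\cdot)$ is trivial on pro-$p$ groups. So taking $\Gamma$-fixed points commutes with quotients and products of $\Gamma$-stable pro-$p$ groups. Also, the fixed points in a finite abelian $p$-group form a canonical direct factor. Hence (S3) gives:

**(C1)** The pairing $\theta_x([\,\cdot\,,\cdot\,])$ on $J_x/H_x$ is non-degenerate. So there is a unique irreducible representation $\eta_x$ of $J_x$ containing $\theta_x$, and it has dimension $[J_x:H_x]^{1/2}$.

**(C2)** Let $0<r<k(\beta)$, and let $\phi$ be a character of $G_{x,r}/G_{x,r+}P_{x,r}$. Some element of $G_{x,0+}$ normalizes $H_x^r$ and conjugates $\theta_x$ to $\theta_x\phi$ on it.

## 3. Moving the point

Fix a family $(\theta_x)$.

**Lemma 1.**

(a) Along a line, each of $H_{x_t}$, $J_{x_t}$, $P^+_{x_t}$ is the product of its intersections with $U^+$, $M$ and $U^-$. As $t$ grows, these intersections respectively increase, stay constant and decrease. The groups $H_{x_t}\cap U^+$ exhaust $U^+$. The character $\theta_{x_t}$ is trivial on the $U^\pm$-parts, and is independent of $t$ on the $M$-part.

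(b) If $y=x_\varepsilon$ is near $x$ and $\varepsilon>0$, then
$$H_y\cap U^-=J_y\cap U^-=H_x\cap U^-,$$
$$H_y\cap U^+=J_y\cap U^+=(P_y^+\cap U^+)(J_x\cap U^+).$$
These groups do not depend on $\varepsilon$. In particular, $H_x\subset H_y\subset J_y\subset P_y^+J_x$.

(c) For an apartment $\mathcal A$, there is a locally finite decomposition of $\mathcal A\times\mathbb R_{\ge0}$ into rational polyhedral cells on which $H_x^{r+}$ is constant. This group can only shrink on passing to a face.

*Proof.* The lattices in (S1) are stable under left and right multiplication by the projections onto the $V_j$. Gaussian elimination gives the product decompositions in $\mathbf A^\times$. By uniqueness, they pass to $\Gamma$-fixed points.

The parts of weight $a$ for $\mu$ satisfy
$$\mathbf b^l_{x_t,s}(a)=\mathbf b^l_{x,s-at}(a).$$
This gives the assertions about groups in (a). The elements of $\mu(F^\times)$ intertwine $\theta_{x_t}$, and suitable ones contract $U^+$ or $U^-$. So $\theta_{x_t}$ is trivial on the $U^\pm$-parts. Constancy on the $M$-part follows from (S2).

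For fixed $s$ and small $\varepsilon$, both $\mathbf b^l_{y,s}(a)$ and $\mathbf b^l_{y,s+}(a)$ equal $\mathbf b^l_{x,s}(a)$ if $a>0$, and equal $\mathbf b^l_{x,s+}(a)$ if $a<0$. This gives (b).

Finally, each $\operatorname{Hom}(V_j,V_{j'})$-block of $\mathbf b^l_{x,s+}$ is the step of index $(s-f(x))+$ of a fixed filtration. Here $f$ is a rational affine function, and the jumps of the filtration are discrete and rational. Such a step is contained in all steps of nearby index. This gives (c). ∎

## 4. Every representation contains a semisimple character

Let $\pi$ be a non-zero representation of $G$. For fixed $r>0$ and $y$ near $x$, we have
$$G_{x,r+}\subset G_{y,r+}\subset G_{y,r}\subset G_{x,r}.$$

**Lemma 2.** Let $0<r<k(\beta)$, and let $\chi$ be a character of $G_{x,r}/G_{x,r+}$. If $\pi$ contains $\theta_x\chi$ on $H_x^{r+}P_{x,r}$, then it contains $\theta_y\chi$ on $H_y^r$ for all $y$ near $x$, including $y=x$.

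*Proof.* The group $H_x^r/H_x^{r+}P_{x,r}$ embeds in the abelian group $G_{x,r}/G_{x,r+}P_{x,r}$. So $\pi$ contains $\theta_x\chi\phi$ on $H_x^r$, for some character $\phi$ of the latter. Since $G_{x,0+}$ fixes $\chi$, (C2) shows that $\pi$ contains $\theta_x\chi$ on $H_x^r$.

By Lemma 1(b),
$$H_x^{r+}\subset H_y^r\subset K_x\cap G_{x,0+}=J_x.$$
Since $\theta_x=\theta_y$ on $H_y^r\cap H_x$, the representation $\pi$ contains $\theta_y\chi\phi'$ on $H_y^r$, for some character $\phi'$ of $H_y^r/(H_y^r\cap H_x)$. This quotient embeds in $J_x/H_x$.

For $j\in J_x$ and $g\in H_y^r$ we have $[j,g]\in H_x\cap G_{x,r+}=H_x^{r+}$. So $j$ normalizes $H_y^r$, and multiplies $\theta_y\chi\phi'$ by the character $g\mapsto\theta_x([j,g])$. By (C1), a suitable $j$ removes $\phi'$. ∎

**Lemma 3.** Let $r>0$ and $b\in\mathfrak g\cap\mathfrak b_{x,-r}$. There are points $y$ arbitrarily near $x$ such that:

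- $b\in\mathfrak b_{y,-r}$, and $b$ is semisimple at $(y,r)$;
- either $b\in\mathfrak b_{y,(-r)+}$, or $r\in\frac1{n!}\mathbb Z$, where $n=\dim_FV$.

*Proof.* The space $\operatorname{gr}_xV=\bigoplus_t x(t)/x(t+)$ is a graded vector space over $\operatorname{gr}D$, with a non-degenerate form induced by $h$. Regard it as a graded module over $\operatorname{gr}D$, $\operatorname{gr}E$ and the operator $\bar b$ of degree $-r$. The orthogonal of a submodule is a submodule.

Take a maximal chain $0=W_0\subsetneq\dots\subsetneq W_q$ of totally isotropic submodules. Every successive quotient of the flag
$$W_0\subset\dots\subset W_q\subset W_q^\perp\subset\dots\subset W_0^\perp$$
is semisimple. Indeed, the outer ones are simple, by maximality and duality. In $W_q^\perp/W_q$, every submodule $S$ has $S\cap S^\perp=0$ by maximality, and so has a complement.

Index the flag as a decreasing filtration $(W^a)$ with $(W^a)^\perp=W^{1-a}$. Let $\varepsilon>0$ be small and rational. For each jump $t$ of $x$ and each $|a|\le q$, let $y(t+a\varepsilon)$ be the preimage in $x(t)$ of the degree $t$ part of $W^a$, and give $y$ no other jumps. This is a self-dual $\mathfrak o_E$-$\mathfrak o_D$-lattice function, which tends to $x$ as $\varepsilon\to0$.

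We have $b\in\mathfrak b_{y,-r}$. Up to shifts of degree, $\operatorname{gr}_yV$ is the sum of the quotients of the flag, so it is semisimple. By Schur's lemma:

$(*)$ The ring $(\operatorname{gr}E)[\bar b]$ of operators on $\operatorname{gr}_yV$ has no non-zero homogeneous nilpotent element.

We check that $(*)$ makes $b$ semisimple at $(y,r)$. Work on one $V^i$. Let $\varpi$ be a uniformizer of $E_i$, and write $r=(u/v)\nu(\varpi)$ in lowest terms. By $(*)$, the reduction of $\varpi^ub^v$ has square-free minimal polynomial. Hensel's lemma splits $V^i$, $y$ and $b$ according to its irreducible factors $f$.

On the summand with $f(X)=X$, the operator $\bar b$ is nilpotent, hence zero. So this stratum is equivalent to a null stratum.

For any other $f$, choose a monic lift $\hat f$ and a root $\gamma$ of $\hat f(\varpi^uX^v)$. The field $E'=E_i[\gamma]$ has ramification index $v$ and residue degree $\deg f$ over $E_i$, and $\gamma$ is minimal. The graded field $\operatorname{gr}E'$ acts on the graded summand by $\bar\gamma\mapsto\bar b$. Lift a homogeneous $\operatorname{gr}E'$-basis to vectors $w_s$. The vectors $b^jw_s$, for $0\le j<[E':E_i]$, form an $E_i$-basis splitting $y$. Setting $\gamma^jw_s=b^jw_s$ in this range defines an action of $E'$, for which $y$ is an $\mathfrak o_{E'}$-lattice function and $\bar\gamma=\bar b$. So this stratum is equivalent to a simple one. Since the factors $f$ are distinct, the sum of these strata is semisimple.

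Finally, suppose $\bar b\ne0$ on $\operatorname{gr}_yV$. Then it is bijective on some simple summand. The jumps of $y$ lie in at most $n$ classes modulo $\mathbb Z$, so $jr\in\mathbb Z$ for some $1\le j\le n$. ∎

**Proposition 4.** The representation $\pi$ contains a semisimple character.

*Proof.* For a family $\Theta=(\theta_x)$ with parameter $\beta$, consider the pairs $(x,r)$, with $r\ge0$, such that $\pi$ contains $\theta_x$ on $H_x^{r+}$. This set is non-empty by smoothness, and is $G_\beta$-stable. In an apartment, Lemma 1(c) and (S2) show that it consists of the rational points of a closed union of cells. Some compact rational polytope in the apartment meets every $G_\beta$-orbit. So $r$ attains a minimum $d(\Theta)$ on this set.

Call $\Theta$ *good* if $d(\Theta)<k(\beta)$. The family of trivial characters, with $\beta=0$, is good. We claim:

*If $\Theta$ is good and $r=d(\Theta)>0$, then $r\in\frac1{n!}\mathbb Z$, and some good family $\Theta'$ has $d(\Theta')<r$.*

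Granting this, we reach $d=0$ after finitely many steps, as required.

Choose $x$ attaining the minimum. Then $\pi$ contains $\theta_x\psi_b^B$ on $H_x^{r+}P_{x,r}$ for some $b$, where $\psi_b^B$ is extended trivially to $H_x^{r+}$. Take $y$ near $x$ as in Lemma 3. The character $\psi_b^B$ of $P_{x,r}$ is trivial on $P_{y,r+}=P_{x,r}\cap G_{y,r+}$. So it extends to a character $\chi$ of the abelian group $G_{x,r}/G_{y,r+}$. By Lemma 2, $\pi$ contains $\theta_y\psi_b^B$ on $H_y^{r+}P_{y,r}$.

Choose $c\in\mathfrak g\cap\mathfrak a_{y,-r}$ with $\psi_c=\psi_b^B$ on $P_{y,r}$. Discarding its off-diagonal blocks, we may assume that $c$ preserves each $V^i$. Lemma 2, now applied at $y$, shows that $\pi$ contains $\theta_y\psi_c$ on $H_y^r$. Note that $G_{y,r}=G_{y,r'+}$ for some $0\le r'<r$.

If $b\in\mathfrak b_{y,(-r)+}$, we could take $c=0$, contradicting the minimality of $r$. So $r\in\frac1{n!}\mathbb Z$. By (S4), $\theta_y\psi_c$ extends to a member of a family $\Theta'$ with $d(\Theta')\le r'<r\le k(\beta')$. This proves the claim. ∎

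## 5. The neighbourhood of a point

Fix a family and any point $x$. For $y$ near $x$, put $S_y=P_y^+J_x$, so that $S_y/J_x=N_y$. If $y$ lies in an open chamber, then $S_y$ is a pro-$p$ Sylow subgroup of $K_x$. Define
$$\eta_{y,x}=\operatorname{Ind}_{J_y}^{S_y}\eta_y .$$
Then $\operatorname{Ind}_{H_y}^{S_y}\theta_y$ is a multiple of $\eta_{y,x}$, and $\eta_{x,x}=\eta_x$. Given a line through $x$, write $J^\pm=J_x\cap U^\pm$, and let $e^\pm$ denote averaging over $J^\pm$.

**Lemma 5.** Let $y=x_\varepsilon$ be near $x$, with $\varepsilon>0$. Then $\eta_{y,x}$ extends $\eta_x$, and its $\theta_y$-eigenspace is $\eta_x^{J^+}$. Moreover, $e^+$ is injective on $\eta_x^{J^-}$.

*Proof.* By Lemma 1(a), $J_x/H_x=X^+\oplus X^0\oplus X^-$. Commutators of $J^\pm$ with $J_x\cap MU^\pm$ lie in $H_x\cap U^\pm$, where $\theta_x$ is trivial. So $X^\pm$ is orthogonal to $X^0\oplus X^\pm$, and (C1) puts $X^+$ and $X^-$ in perfect duality.

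By Lemma 1(b), $[S_y:J_y]=|X^-|$ and $\dim\eta_y=|X^0|^{1/2}$. Thus $\eta_{y,x}$ has the dimension of $\eta_x$. Since $H_x$ acts on it by $\theta_x$, it extends $\eta_x$.

The group $J^-$ permutes the characters of $X^+$ transitively in $\eta_x$, so
$$\dim\eta_x^{J^+}=\dim\eta_x/|X^+|=\dim\eta_y .$$
The $\theta_y$-eigenspace contains $\eta_y$ and lies in $\eta_x^{J^+}$. Hence it equals $\eta_x^{J^+}$.

Let $v$ be fixed by $J^-$. For $j\in J^+\setminus H_x$, the group $J^-$ acts on $jv$ by a non-trivial character. So $e^-e^+v=|X^+|^{-1}v$. ∎

The next lemma follows the pattern of [BK, 5.2.4] and [St08, 4.1].

**Lemma 6.** There is an extension $\kappa$ of $\eta_x$ to $K_x$ which restricts to $\eta_{y,x}$ on $S_y$ for every $y$ near $x$. An extension of $\eta_x$ has this property if and only if its restriction to a pro-$p$ Sylow subgroup is intertwined by all of $G_\beta$.

*Proof.* Realize every $\eta_{y,x}$ on the space of $\eta_x$. Then $\eta_{y,x}$ and $\eta_{z,x}$ agree on $S_y\cap S_z$. Indeed, $\theta_y=\theta_z$ on $H_y\cap H_z$, so Mackey's formula gives a non-zero homomorphism between the two restrictions. By Schur's lemma for $\eta_x$, it is a scalar.

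Fix $y$ near $x$ in an open chamber. The obstruction to extending $\eta_x$ lies in $H^2(K_x/J_x,R^\times)$. It is killed by $\dim\eta_x$, a power of $p$. It is also killed by $[K_x:S_y]$, because $\eta_x$ extends to $S_y$. So an extension $\kappa_0$ exists.

Write $\kappa_0|_{S_y}=\eta_{y,x}\otimes\chi$, with $\chi$ a character of $N_y$. For $g\in P_x$ we get $\kappa_0|_{S_{gy}}=\eta_{gy,x}\otimes{}^g\chi$. By the first paragraph, $\chi={}^g\chi$ on $N_y\cap{}^gN_y$. Hence the composite of $\chi$ with the group-theoretic transfer $K_x/J_x\to N_y^{\rm ab}$ restricts to $\chi^{[K_x:S_y]}$ on $N_y$. This exponent is prime to $p$, so $\chi$ extends to $K_x/J_x$.

Twist $\kappa_0$ by the inverse of this extension. The result has the required restriction to every $S_{gy}$. By Sylow's theorem and the first paragraph, it has the required restriction to every $S_z$.

The representation $\eta_{y,x}$ is intertwined by $G_\beta$, because $\theta_y$ is and $\operatorname{Ind}_{H_y}^{S_y}\theta_y$ is a multiple of $\eta_{y,x}$.

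Conversely, suppose that $\tau=\eta_{y,x}\otimes\chi$ is intertwined by $G_\beta$, for a character $\chi$ of $N_y$. We must show $\chi=1$, and may assume $y=x_\varepsilon$ with $\varepsilon>0$. Some element of $\mu(F^\times)$ conjugates $H_y\cap U^+$ into $\ker\tau$. As it intertwines $\tau$, the group $H_y\cap U^+$ fixes a non-zero vector of $\tau$. This vector lies in $\eta_x^{J^+}$, on which $H_y\cap U^+$ acts by $\chi$, by Lemma 5. Since $H_y\cap U^+$ maps onto $N_y$, we get $\chi=1$. ∎

At a vertex, these $\kappa$ are therefore the $\beta$-extensions. This also recovers their other description in [Sk19], since $\eta_{y,x}$ and $\eta_y$ induce the same representation of $G_{y,0+}$.

Fix any $\kappa$ as in Lemma 6. By Clifford theory, $W\mapsto\kappa\otimes W$ is an equivalence from representations of $K_x/J_x$ to representations of $K_x$ on which $H_x$ acts by $\theta_x$. Let $e_y$ denote the projector onto the $\theta_y$-eigenspace.

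**Lemma 7.** For $y$ near $x$, we have $(\kappa\otimes W)^{\theta_y}\ne0$ if and only if $W^{N_y}\neq0$. If $y=x_\varepsilon$ and $y'=x_{-\varepsilon}$ are near $x$, then $e_y$ is injective on $(\kappa\otimes W)^{\theta_{y'}}$.

*Proof.* The case $y=x$ is trivial, so let $y=x_\varepsilon$ with $\varepsilon>0$. We have $e_y=e_ye^+$. The image of $e^+$ is $\eta_x^{J^+}\otimes W$. By Lemma 5, $H_y$ acts on the first factor by $\theta_y$. It acts on the second through its quotient $N_y$. Therefore
$$e_y=e^+\otimes e_{N_y},\qquad\text{and likewise}\qquad e_{y'}=e^-\otimes e_{N_{y'}},$$
where $e_N$ denotes averaging over $N$. This proves the first assertion. The second follows from Lemma 5 and (HL). ∎

## 6. Cuspidal representations live at vertices

**Proposition 8.** Let $\pi$ be a representation of $G$, and $(x_t)$ a line. If $\pi^{\theta_{x_t}}\neq0$ for all $t$ in some open interval, then the Jacquet module $\pi_{U^+}$ is non-zero.

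*Proof.* By Lemma 1(c), a discrete set of rational numbers cuts the line into bounded open intervals on which $(H_{x_t},\theta_{x_t})$ is constant. Let $(H_0,\theta_0),(H_1,\theta_1),\dots$ be its values on successive intervals, in increasing order of $t$, starting with one where $\pi^{\theta_0}\ne0$. Let $e_0,e_1,\dots$ be the projectors.

Take $0\ne v_0\in\pi^{\theta_0}$, and put $v_{j+1}=e_{j+1}v_j$. If $z$ is the point separating the intervals $j$ and $j+1$, then $\pi^{\theta_j}$ and $\pi^{\theta_{j+1}}$ lie in $\pi^{\theta_z}$. Lemma 7, applied to the $K_z$-representation $\pi^{\theta_z}$, shows inductively that every $v_j$ is non-zero.

By Lemma 1(a), $e_{j+1}$ is the product of its $U^+$-, $M$- and $U^-$-parts, and the last two fix $v_j$. So $v_j$ is the average of $v_0$ over $H_j\cap U^+$. These groups exhaust $U^+$. Hence $v_0$ has non-zero image in $\pi_{U^+}$. ∎

**Corollary 9.** If a cuspidal representation $\pi$ contains $\theta_x$, then $x$ is a vertex and $\pi$ contains a cuspidal type over $\theta_x$.

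*Proof.* Write $\pi^{\theta_x}=\kappa\otimes W$, with $W\ne0$. Let $y\ne x$ be near $x$. By Lemma 1(b), the character is constant on the segment $(x,y]$, so Proposition 8 gives $\pi^{\theta_y}=0$. By Lemma 7, $W^{N_y}=0$.

In particular, $N_y\ne1$ for all such $y$, so $x$ is a vertex. The $N_y$ include all non-trivial unipotent radicals, so $W$ is cuspidal on $\mathsf G_x$. Any irreducible subrepresentation $\rho$ of $W$ gives a cuspidal type $\kappa\otimes\rho$ in $\pi$. ∎

## 7. Proof of the theorem

**Proposition 10.** Let $(K_x,\lambda)$ be a cuspidal type over $\theta_x$, and put
$$\pi=\operatorname{ind}_{K_x}^G\lambda=\bigoplus_{g\in G/K_x}g\lambda .$$
Then $\pi^{\theta_y}=0$ unless $y\in G_\beta x$, and $\pi^{\theta_x}=\lambda$.

*Proof.* Let $v\in\pi^{\theta_y}$ have a non-zero component $w$ in $g\lambda$. The group $H_y\cap gK_xg^{-1}$ acts on $w$ by $\theta_y$, so $g$ intertwines $\theta_x$ with $\theta_y$. By (S2), after translating $v$ by an element of $J_y$, we may assume $g\in G_\beta$. Then $g\lambda$ is a cuspidal type over $\theta_z$, where $z=gx$.

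Suppose $z\neq y$. Take a line $(z_t)$ with $y=z_t$ for some $t>0$, and put $z'=z_\varepsilon$ for small $\varepsilon>0$. Lemma 1 gives
$$H_{z'}=(H_{z'}\cap U^+)H_z,\qquad H_{z'}\cap U^+\subset H_y\cap K_z .$$
The first factor acts on $w$ by $\theta_y$, and the second by $\theta_z$. So $w$ is a $\theta_{z'}$-eigenvector. But $N_{z'}\ne1$, since $z$ is a vertex. Lemma 7 and the cuspidality of $\rho$ then give $(g\lambda)^{\theta_{z'}}=0$, a contradiction.

Thus $y=gx$. If $y=x$, then $g\in P_x$, so the original coset was $K_x$. Hence $v\in\lambda$. ∎

**Proof of part 2.** Let $\pi'$ be a non-zero subrepresentation of $\pi=\operatorname{ind}_{K_x}^G\lambda$. Since $\pi'$ is $G$-stable, its projection to the summand $\lambda$ is non-zero. This projection is $K_x$-equivariant and $H_x$ is pro-$p$, so $\pi'^{\,\theta_x}\ne0$. By Proposition 10 and the irreducibility of $\lambda$, we get $\pi'\supset\lambda$. Hence $\pi'=\pi$.

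So $\pi$ is irreducible. It has a non-zero compactly supported matrix coefficient, and is therefore cuspidal [Vi, II.2.7–2.8].

**Proof of part 1.** Let $\pi$ be irreducible and cuspidal. It contains a semisimple character, by Proposition 4. For *any* $\theta_x$ contained in $\pi$, Corollary 9 gives a cuspidal type $(K_x,\lambda)$ over $\theta_x$ in $\pi$. Frobenius reciprocity and part 2 give $\pi\cong\operatorname{ind}_{K_x}^G\lambda$.

**Proof of part 3.** Conjugate types intertwine. Conversely, suppose that cuspidal types $(K,\lambda)$ over $\theta$ and $(K',\lambda')$ over $\theta'$ intertwine. By Mackey's formula and part 2, they induce the same irreducible cuspidal representation $\pi$.

The characters $\theta$ and $\theta'$ also intertwine. By (S5), after conjugation we may assume that they are members $\theta_x$ and $\theta_y$ of one family, with parameter $\beta$. By the proof of part 1, $\pi$ is induced from a cuspidal type over $\theta_x$ for this parameter. Since $\pi^{\theta_y}\ne0$, Proposition 10 gives $y\in G_\beta x$. After a further conjugation, we may therefore assume $\theta=\theta'$.

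Now apply Proposition 10 to the two original types. It shows that $K$ and $K'$ both equal the stabilizer in $G$ of the subspace $\pi^\theta$, and that $\lambda$ and $\lambda'$ are both equivalent to the representation on that subspace. Thus $K=K'$ and $\lambda\cong\lambda'$. ∎
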